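\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Fractional birth processes with arbitrary rates and orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fractional birth equations with arbitrary positive rates and with an order of differentiation that may depend on the state. For orders in $(0,1]$, we write the solution as a single integral of a positive function and prove two-sided bounds for it, valid at every state and every time. The lower bound is optimal and the gap between the bounds has the optimal order. The same bounds give the tail probabilities of the birth process with Mittag--Leffler waiting times within a factor $15/8$, whatever the rates and orders. We then show that, among all sequences of positive orders, only the constant ones not exceeding one can produce a probability distribution, and we find the exact condition under which consecutive components of the solution have a monotone ratio. The fractional Yule--Furry process is treated as an example in Section 4.
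\end{abstract}

\section{Introduction}

A pure birth process starts from one individual and passes from size $k$ to size $k+1$ at a rate $\lambda_k>0$. Its fractional versions are described by the system
\begin{equation}\label{system}
\frac{\dd^{\nu_k}p_k}{\dd t^{\nu_k}}=-\lambda_kp_k+\lambda_{k-1}p_{k-1},\qquad p_k(0)=\delta_{k1},\qquad k\ge1,
\end{equation}
where $p_0\equiv0$ and the derivatives, of orders $\nu_k>0$, are of Dzherbashyan--Caputo type. We always read \eqref{system} in its integrated form
\begin{equation}\label{volterra}
p_k(t)=\delta_{k1}+\frac1{\Gamma(\nu_k)}\int_0^t(t-\tau)^{\nu_k-1}\bigl[\lambda_{k-1}p_{k-1}(\tau)-\lambda_kp_k(\tau)\bigr]\,\dd\tau ,
\end{equation}
which has a unique continuous solution, each component growing at most exponentially. When $\nu_k>1$, this means that the remaining initial data are zero.

Orsingher and Polito \cite{OP10} solved \eqref{system} when the orders have a common value $\nu\in(0,1]$ and the rates are pairwise distinct. In terms of the Mittag--Leffler function $E_{\nu,1}(x)=\sum_{h\ge0}x^h/\Gamma(\nu h+1)$, their solution is
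\begin{equation}\label{OP}
p_k(t)=\prod_{j=1}^{k-1}\lambda_j\sum_{m=1}^k\frac{E_{\nu,1}(-\lambda_mt^\nu)}{\prod_{l\le k,\,l\ne m}(\lambda_l-\lambda_m)} .
\end{equation}
They also showed that it has total mass one exactly when $\sum_k1/\lambda_k=\infty$. Garra, Orsingher and Polito \cite{GOP} allowed the orders $\nu_k\in(0,1]$ to vary and obtained the Laplace transform
\begin{equation}\label{laplace}
\int_0^\infty \e^{-zt}p_k(t)\,\dd t=\frac{z^{\nu_1-1}F_k(z)}{\lambda_k},\qquad F_k(z)=\prod_{j=1}^k\frac{\lambda_j}{z^{\nu_j}+\lambda_j},
\end{equation}
together with a representation by iterated convolutions in the case of equal rates. Kataria and Vellaisamy \cite{KV} inverted \eqref{laplace} as an alternating multiple series, and Kataria and Khandakar \cite{KK} considered multiple births. These formulas do not reveal the size of $p_k(t)$. Moreover, when the orders vary, it is assumed rather than proved that they define a probability distribution. We deal with both points here.

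A second model is closely related to \eqref{system}. For orders in $(0,1]$, let $U_1,U_2,\dots$ be independent, with $\Pr\{U_j>t\}=E_{\nu_j,1}(-\lambda_jt^{\nu_j})$, so that $\mathbb E\,\e^{-z(U_1+\dots+U_k)}=F_k(z)$. Let $\mathcal N(t)$ be the birth process that spends the time $U_j$ in state $j$ (see Orsingher and Polito \cite{OP13}, Garra, Orsingher and Polito \cite{GOP} and Ricciuti and Toaldo \cite{RT}). For $a\ge0$, denote by $g_{a,k}$ the continuous function on $(0,\infty)$ with Laplace transform
\begin{equation}\label{G}
G(z)=z^{-a}F_k(z).
\end{equation}
With $F_0=1$, we have
\begin{equation}\label{telescope}
F_{k-1}(z)-F_k(z)=z^{\nu_k}F_k(z)/\lambda_k ,
\end{equation}
and therefore
\begin{equation}\label{three}
p_k(t)=\frac{g_{1-\nu_1,k}(t)}{\lambda_k},\qquad
\Pr\{\mathcal N(t)=k\}=\frac{g_{1-\nu_k,k}(t)}{\lambda_k},\qquad
\Pr\{\mathcal N(t)>k\}=g_{1,k}(t).
\end{equation}

Our main result, Theorem \ref{main}, expresses $g_{a,k}(t)$ as one integral of a positive function and determines its size. Let $s>0$ solve the first of the equations
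\begin{equation}\label{sv}
st=a+\sum_{j=1}^k\nu_j\rho_j,\qquad
v=a+\sum_{j=1}^k\nu_j\rho_j(1-\nu_j+\nu_j\rho_j),\qquad
\rho_j=\frac{s^{\nu_j}}{s^{\nu_j}+\lambda_j},
\end{equation}
let $v$ be given by the second, and put
\begin{equation}\label{A}
A(t)=s\,\e^{st}G(s)\,\gamma(v),\qquad \gamma(v)=\frac{v^{v-1}\e^{-v}}{\Gamma(v)} .
\end{equation}
We prove that
\begin{equation}\label{bounds}
A(t)\le g_{a,k}(t)\le\Bigl(1+\frac7{8v}\Bigr)A(t)
\end{equation}
for all rates, all $k$ and all $t$. Since $v\ge a$, this determines \eqref{OP}, for $\nu<1$, within the factor $1+7/(8(1-\nu))$. It also determines $\Pr\{\mathcal N(t)>k\}$ within the factor $15/8$, for every sequence of orders in $(0,1]$. The lower bound cannot be improved by any constant factor, and the order $1/v$ of the gap is correct both for small and for large $v$. We do not determine the best constant in place of $7/8$.

In Section 3, we let the orders be arbitrary positive numbers and show that
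\begin{equation}\label{iff}
\begin{gathered}
(p_k(t))_{k\ge1}\text{ is a probability distribution for every }t\\
\Longleftrightarrow\qquad \nu_1=\nu_2=\dots\le1\quad\text{and}\quad\sum_k1/\lambda_k=\infty .
\end{gathered}
\end{equation}
Thus the orders considered in \cite{OP10} are the only admissible ones. For non-constant orders, the formulas of \cite{GOP,KV} do solve \eqref{system}, but they are not the state probabilities of a process with values in the positive integers. We also show that, for orders in $(0,1]$ with $\nu_1<1$, the ratio $p_{k+1}(t)/p_k(t)$ is non-decreasing in $t$ if and only if $\nu_1+\nu_{k+1}\le1$.

The function $A$ is the saddle-point approximation of Daniels \cite{D54}, with a correction factor that makes it exact for gamma densities. For the classical birth process, the saddle-point approximation was studied in Daniels \cite{D82}. Related asymptotic results are those of Beghin and Macci \cite{BM} on fractional Poisson processes and of Ascione, Savov and Toaldo \cite{AST} on inverse subordinators. Our starting point is the theory of generalized gamma convolutions, and the integral in Theorem \ref{main} adapts to \eqref{G} the inversion along the path of steepest descent used for such laws by Bondesson \cite[Chapter 4]{B}. To our knowledge, the inequalities \eqref{bounds} and the two characterizations of Section 3 are new.

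\section{The distribution function for arbitrary rates and orders}

In this section, all orders lie in $(0,1]$. Powers and logarithms take their principal values on $D=\mathbb C\setminus(-\infty,0]$. We need the following representation, whose first case is classical (see Bondesson \cite{B}).

\begin{lem}\label{thorin}
Let either $\omega(z)=z^\nu+\lambda$, with $0<\nu\le1$ and $\lambda>0$, or $\omega(z)=(z-r)/(z^\nu-r^\nu)$, with $0<\nu<1$ and $r>0$. There is a positive measure $m$ on $(0,\infty)$, of mass $\nu$ in the first case and $1-\nu$ in the second, such that
\[
\log\omega(z)=\log\omega(1)+\int\log\frac{z+u}{1+u}\,m(\dd u),\qquad z\in D .
\]
\end{lem}

\begin{proof}
For $\nu=1$, take $m=\delta_\lambda$. Let $\nu<1$. The function $\omega$ is analytic in $D$ and extends continuously, without zeros, to the closed upper half-plane. There $\arg\omega$ is bounded and harmonic, and it vanishes on $[0,\infty)$. At the point $-u$, it equals
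\[
\arg(\lambda+u^\nu \e^{\ii\pi\nu})\qquad\text{or}\qquad \pi-\arg(-r^\nu+u^\nu \e^{\ii\pi\nu}),
\]
respectively. In each expression, the point moves along a ray as $u$ grows. Hence the boundary value increases continuously from $0$ to $\pi\nu$ in the first case, and to $\pi(1-\nu)$ in the second. Write it as $\pi m((0,u])$. The bounded harmonic function $\int\arg(z+u)\,m(\dd u)$ has the same boundary values as $\arg\omega$, so the two coincide. The two sides of the stated formula are therefore analytic functions with the same imaginary part, and they agree at $z=1$.
\end{proof}

\begin{thm}\label{main}
Let $\lambda_1,\dots,\lambda_k>0$, $\nu_1,\dots,\nu_k\in(0,1]$ and $a\ge0$, and suppose that $a>0$ or that some $\nu_j<1$. Put $\beta=a+\nu_1+\dots+\nu_k$ and fix $t>0$.
\begin{enumerate}
\item[\rm(i)] For each $y\in(0,\pi\beta/t)$, there is exactly one point $z(y)$ with imaginary part $y$ such that
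\begin{equation}\label{path}
a\arg z+\sum_{j=1}^k\arg(z^{\nu_j}+\lambda_j)=ty ,
\end{equation}
and
\begin{equation}\label{formula}
g_{a,k}(t)=\frac1\pi\int_0^{\pi\beta/t}\e^{t\Re z(y)}\,|G(z(y))|\,\dd y .
\end{equation}
\item[\rm(ii)] The first equation in \eqref{sv} has exactly one root $s>0$, and the inequalities \eqref{bounds} hold.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{thorin}, there is a positive measure $\mu$ on $[0,\infty)$, with mass $\beta$ and $\mu(\{0\})=a$, such that
\begin{equation}\label{mu}
\log G(z)=\log G(1)-\int\log\frac{z+u}{1+u}\,\mu(\dd u).
\end{equation}
In particular, the left-hand side of \eqref{path} equals $\int\arg(z+u)\,\mu(\dd u)$. The first equation in \eqref{sv} reads
\[
t=-\frac{G'(s)}{G(s)}=\int\frac{\mu(\dd u)}{s+u}.
\]
The integral is strictly decreasing in $s$ and vanishes at infinity. It tends to infinity as $s\to0$, because $a>0$ or some $\nu_j<1$. Hence $s$ exists and is unique.

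Put $w=w(u)=s/(s+u)\in(0,1]$. Direct differentiation of \eqref{G} shows that $v=s^2(\log G)''(s)$, so that
\[
st=\int w\,\dd\mu,\qquad v=\int w^2\,\dd\mu .
\]
In the variable $\zeta=-\xi+\ii\eta$ defined by $z=s(1+\zeta)$, we have
\[
\e^{tz}G(z)=\e^{st}G(s)\,\e^{\varphi(\zeta)},\qquad \varphi(\zeta)=\int\bigl[w\zeta-\log(1+w\zeta)\bigr]\,\dd\mu ,
\]
and
\begin{equation}\label{deriv}
\varphi'(\zeta)=\zeta\int\frac{w^2}{1+w\zeta}\,\dd\mu,\qquad
\Im\varphi'(\zeta)=\eta\int\frac{w^2}{|1+w\zeta|^2}\,\dd\mu .
\end{equation}
The function $G$ is analytic in $D$, real on $(0,\infty)$ and $O(|z|^{-\beta})$ at infinity. By Cauchy's theorem and Jordan's lemma, the line of integration in the Laplace inversion formula may be bent to the left. This gives
\begin{equation}\label{J}
J:=\frac{g_{a,k}(t)}{s\,\e^{st}G(s)}=\frac1\pi\Im\int_C\e^{\varphi(\zeta)}\,\dd\zeta
\end{equation}
for every path $C$ from $0$ to infinity in the upper half-plane along which $\xi\to+\infty$ and $\eta=O(\xi)$. We shall use two such paths.

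\medskip\noindent\emph{The integral formula.}
For fixed $\eta>0$, the function
\[
\Im\varphi(-\xi+\ii\eta)=st\eta-\int\arg(1+w\zeta)\,\dd\mu
\]
has a negative derivative in $\xi$, by \eqref{deriv}, and decreases from $st\eta$ to $st\eta-\pi\beta$. Put $\eta_*=\pi\beta/(st)$ and note that $\eta_*\ge\pi$. For $0<\eta<\eta_*$, there is thus a unique zero $\xi(\eta)$, which depends smoothly on $\eta$. With $y=s\eta$, the equation $\Im\varphi=0$ is exactly \eqref{path}. We claim that
\begin{equation}\label{trap}
0<\xi(\eta)\le1-\eta\cot\eta,\qquad 0<\eta<\pi .
\end{equation}
The first inequality holds because $\Im\varphi(\ii\eta)=\int(w\eta-\arctan w\eta)\,\dd\mu>0$. For the second, put $\zeta_0(\eta)=\eta\cot\eta-1+\ii\eta$. Since $1/x-\cot x$ increases on $(0,\pi)$,
\[
\cot\arg(1+w\zeta_0)=\frac1{w\eta}-\frac1\eta+\cot\eta\le\cot w\eta .
\]
Hence $\arg(1+w\zeta_0)\ge w\eta$ and $\Im\varphi(\zeta_0)\le0$, which proves \eqref{trap}.

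By \eqref{trap}, the curve $\zeta(\eta)=-\xi(\eta)+\ii\eta$ starts at $0$. Also, $\xi(\eta)\to+\infty$ as $\eta\to\eta_*$, because $\Im\varphi(-\xi+\ii\eta_*)>0$ for every real $\xi$. We may therefore use this curve in \eqref{J}. As $\varphi$ is real on it, we obtain
\begin{equation}\label{Jreal}
J=\frac1\pi\int_0^{\eta_*}\e^{\varphi(\zeta(\eta))}\,\dd\eta ,
\end{equation}
which is \eqref{formula}.

\medskip\noindent\emph{The lower bound.}
The derivative $(-\xi'+\ii)\varphi'$ of $\varphi(\zeta(\eta))$ is real, so $\xi'=\Re\varphi'/\Im\varphi'$. By \eqref{deriv} and the Cauchy--Schwarz inequality, $|\varphi'|^2\le v|\zeta|^2\Im\varphi'/\eta$. Together with \eqref{trap}, this gives
\begin{equation}\label{compare}
\frac{\dd}{\dd\eta}\varphi(\zeta(\eta))=-\frac{|\varphi'|^2}{\Im\varphi'}\ge-\frac{v|\zeta(\eta)|^2}{\eta}\ge-\frac{v|\zeta_0(\eta)|^2}{\eta},\qquad 0<\eta<\pi .
\end{equation}
Now apply the same computations to $G(z)=z^{-v}$, the transform of $t^{v-1}/\Gamma(v)$, at the time $t=v$. In this case $s=1$, $w\equiv1$, $J=\gamma(v)$ and $\varphi=v\varphi_0$, where $\varphi_0(\zeta)=\zeta-\log(1+\zeta)$. The curve is $\zeta_0$, and equality holds throughout \eqref{compare}. Integrating \eqref{compare} from $0$, we conclude that, in the general case, $\varphi(\zeta(\eta))\ge v\varphi_0(\zeta_0(\eta))$ on $(0,\pi)$. By \eqref{Jreal},
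\[
J\ge\frac1\pi\int_0^\pi \e^{v\varphi_0(\zeta_0(\eta))}\,\dd\eta=\gamma(v).
\]

\medskip\noindent\emph{The upper bound.}
We now take for $C$ the hyperbola $\eta^2=\xi^2+4\xi$, $\xi\ge0$. On it, writing $Q=\xi^2+2\xi$, we have
\[
\frac{\zeta^2}2=-2\xi-\ii\xi\eta,\qquad
\zeta\frac{\dd\zeta}{\dd\xi}=-2-\ii\,\frac{2\xi^2+6\xi}{\eta},\qquad
|1+w\zeta|^2=1-2w\xi+2w^2Q .
\]
It follows from \eqref{deriv} that
\[
\frac{\dd}{\dd\xi}\Re\varphi=-\int\frac{2(1+wQ)}{1-2w\xi+2w^2Q}\,w^2\,\dd\mu .
\]
The polynomial $2(1+\xi)(1+wQ)-(2+\xi)(1-2w\xi+2w^2Q)$ is concave in $w$ and takes the value $\xi$ both at $w=0$ and at $w=1$. It is therefore non-negative for $0\le w\le1$, and the fraction under the integral is at least $(2+\xi)/(1+\xi)$. Consequently,
\begin{equation}\label{decay}
\Re\varphi\le-v\kappa(\xi)\quad\text{on }C,\qquad \kappa(\xi)=\xi+\log(1+\xi).
\end{equation}
The element of length satisfies
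\[
\Bigl|\frac{\dd\zeta}{\dd\xi}\Bigr|^2=2+\frac4{\xi^2+4\xi}\le\frac{1+2\xi}{\xi}.
\]
Let $\Lambda(x)=\sqrt{2x(1+x)}$. Its derivative is decreasing, and $\kappa(\xi)\le2\xi$. Since $(1+4\xi)(2+\xi)\ge2(1+\xi)(1+2\xi)$, we get
\[
\Lambda'(\kappa)\kappa'\ge\Lambda'(2\xi)\kappa'=\frac{1+4\xi}{2\sqrt{\xi(1+2\xi)}}\cdot\frac{2+\xi}{1+\xi}\ge\sqrt{\frac{1+2\xi}{\xi}}\ge\Bigl|\frac{\dd\zeta}{\dd\xi}\Bigr| .
\]
We insert these estimates in \eqref{J}, substitute $x=\kappa(\xi)$ and integrate by parts:
\begin{equation}\label{upper}
J\le\frac1\pi\int_0^\infty \e^{-vx}\Lambda'(x)\,\dd x
=\frac v\pi\int_0^\infty \e^{-vx}\sqrt{2x}\,\sqrt{1+x}\,\dd x
\le\frac1{\sqrt{2\pi v}}\sqrt{1+\frac3{2v}} .
\end{equation}
The last step is Jensen's inequality for the gamma law with shape $3/2$ and mean $3/(2v)$.

It remains to compare \eqref{upper} with $\gamma(v)$. The function
\[
\log\Gamma(v+1)-v\log v+v-\tfrac12\log\bigl(2\pi(v+\tfrac14)\bigr)
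\]
tends to zero at infinity. By the classical inequality $(\log\Gamma)'(v+1)\ge\log(v+\frac12)$, its derivative is at least $\log(1+\frac1{2v})-(2v+\frac12)^{-1}$. This is non-negative, since $\log(1+x)\ge2x/(2+x)$ for $x\ge0$. The function is thus non-positive, that is, $\gamma(v)\ge(2\pi(v+\frac14))^{-1/2}$. Finally,
\[
\frac J{\gamma(v)}\le\frac{\sqrt{(v+\frac32)(v+\frac14)}}{v}\le1+\frac7{8v}. \qedhere
\]
\end{proof}

\begin{rem}
If the orders are equal and the rates are distinct, the partial fraction expansion of $F_k$ in the variable $z^\nu$ turns \eqref{laplace} into \eqref{OP}. For $\nu<1$, formula \eqref{formula} with $a=1-\nu$ therefore writes the alternating sum $\lambda_kp_k(t)$ without any cancellation. It remains valid, unchanged, when rates coincide.

The one case left out of Theorem \ref{main} is the classical one, $a=0$ and $\nu_1=\dots=\nu_k=1$, and it reduces to the theorem by a shift. Let $\ell=\min_{j\le k}\lambda_j$ have multiplicity $n$. The transform $G(z-\ell)$ of $\e^{\ell t}g_{0,k}(t)$ is a constant multiple of a function of the form \eqref{G}, with $a=n$ and rates $\lambda_j-\ell>0$ (the product may be empty). We thus obtain the classical birth probabilities within the factor $15/8$.
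\end{rem}

\begin{rem}
Since $\mathbb E\exp(-\sum_jU_j)=\prod_j\lambda_j/(1+\lambda_j)$, the process $\mathcal N(t)$ explodes with positive probability if and only if $\sum_j1/\lambda_j<\infty$, whatever the orders. In that case, the bound $\rho_j\le\max(1,s)/\lambda_j$ shows that the sums in \eqref{sv} and the product in \eqref{laplace} converge, locally uniformly in $s>0$, as $k\to\infty$. The roots $s$ increase to the root of the limiting equation. Hence \eqref{bounds}, with $a=1$ and $k=\infty$, gives the explosion probability $\Pr\{\mathcal N(t)=\infty\}$ within the factor $15/8$ at every time.
\end{rem}

The lower bound in \eqref{bounds} is asymptotically exact in three regimes.

\begin{thm}\label{exact}
Under the hypotheses of Theorem \ref{main}, the ratio $g_{a,k}(t)/A(t)$ tends to one
\begin{enumerate}
\item[\rm(i)] as $t\to0$;
\item[\rm(ii)] as $t\to\infty$, provided that $a>0$, and then $g_{a,k}(t)\sim t^{a-1}/\Gamma(a)$;
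\item[\rm(iii)] as $k\to\infty$ with $t$ fixed, provided that $\sum_j\nu_j/(1+\lambda_j)=\infty$, and then $s\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
As $t\to0$, we have $s\to\infty$ and $w(u)\to1$ for every $u$. Thus $v\to\beta$ and $\varphi\to\beta\varphi_0$ pointwise on the hyperbola. By \eqref{decay}, dominated convergence applies in \eqref{J}, and $J\to\gamma(\beta)$. This proves (i).

As $t\to\infty$, we have $s\to0$ and $w(u)\to0$ for $u>0$, while $w(0)=1$. Thus $v\to a$, $st\to a$ and $\varphi\to a\varphi_0$, and in the same way $J\to\gamma(a)$. Since $G(s)\sim s^{-a}$, it follows that $g_{a,k}(t)\sim\gamma(a)\e^a(a/t)^{1-a}=t^{a-1}/\Gamma(a)$.

For (iii), fix $\sigma\ge1$. Then
\[
-\frac{G'(\sigma)}{G(\sigma)}\ge\frac1\sigma\sum_{j=1}^k\frac{\nu_j}{1+\lambda_j}>t
\]
for large $k$, and so $s>\sigma$. Hence $s\to\infty$ and $\rho_j\to1$ for each $j$. By \eqref{sv}, $\liminf v\ge\sum_j\nu_j=\infty$, and \eqref{bounds} completes the proof.
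\end{proof}

\begin{rem}
The term $1/v$ in \eqref{bounds} has the right order at both ends of its range, even when the orders are equal and $a=1-\nu$.

For small $v$, take $k=1$, $\nu=1-\varepsilon$, $\lambda_1=(1-\varepsilon)/\varepsilon$ and $t=\varepsilon(1+\nu)$, so that $s=1$. As $\varepsilon\to0$, we have $v\sim\varepsilon$, $A(t)\to1$ and $\lambda_1t^\nu\to2$. Hence
\[
\frac{g_{1-\nu,1}(t)}{A(t)}\sim\lambda_1E_{\nu,1}(-\lambda_1t^\nu)\sim\frac{\e^{-2}}{v}.
\]
In particular, the ratio of \eqref{OP} to its lower bound is not bounded uniformly as $\nu\to1$.

For large $v$, take $\nu=1/2$ and $\lambda_1=\dots=\lambda_k=k/x$, and choose the time for which $s=1$. As $k\to\infty$, $G(z)$ tends to $z^{-1/2}\e^{-x\sqrt z}$, which is the transform of $\e^{-x^2/(4t)}/\sqrt{\pi t}$. Dominated convergence in \eqref{J} gives, in the limit,
\[
t=\frac{1+x}2,\qquad v=\frac{2t+1}4,\qquad J=\frac{\e^{-1/(4t)}}{\sqrt{\pi t}} .
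\]
By Stirling's formula, $J/\gamma(v)=1+1/(12v)+O(v^{-2})$ as $x\to\infty$.
\end{rem}

\section{The admissible orders of fractionality}

We now determine when the solution of \eqref{system} is a probability distribution. The orders are not assumed to be at most one.

\begin{thm}\label{rigid}
Let $\lambda_k>0$ and $\nu_k>0$ for all $k\ge1$. The solution of \eqref{system} satisfies
\[
p_k(t)\ge0\quad(k\ge1),\qquad \sum_{k=1}^\infty p_k(t)=1
\]
for every $t>0$ if and only if the orders have a common value $\nu\le1$ and $\sum_k1/\lambda_k=\infty$.
\end{thm}

\begin{proof}
If the orders have a common value $\nu\le1$, then $p_k(t)=\Pr\{\mathcal N(t)=k\}$ by \eqref{three}. If, in addition, $\sum_k1/\lambda_k=\infty$, the process does not explode. This proves sufficiency.

Conversely, suppose that $(p_k(t))$ is a probability distribution for every $t$. The functions $p_k$ are then bounded. Transforming \eqref{volterra}, we obtain \eqref{laplace} for all $z>0$. With $\nu=\nu_1$, monotone convergence shows that
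\begin{equation}\label{mass}
M(z):=z^{\nu}\sum_{k=1}^\infty\frac{F_k(z)}{\lambda_k}
\end{equation}
equals $1$ for all $z>0$.

Let $n\ge2$ and suppose that $\nu_1=\dots=\nu_{n-1}=\nu$. By \eqref{telescope}, the first $n-1$ terms of \eqref{mass} add up to $1-F_{n-1}(z)$. Hence
\begin{equation}\label{defect}
M(z)-1=F_{n-1}(z)\Bigl[\frac{z^\nu(1+\lambda_nS(z))}{z^{\nu_n}+\lambda_n}-1\Bigr],\qquad
S(z)=\sum_{k>n}\frac{F_k(z)}{\lambda_kF_n(z)} .
\end{equation}
Each term of $S(z)$ decreases to zero as $z\to\infty$. At $z=1$, the series telescopes whatever the orders:
\[
S(1)=\sum_{k>n}\frac{F_{k-1}(1)-F_k(1)}{F_n(1)}\le1 .
\]
Thus $S(z)\to0$ as $z\to\infty$, by dominated convergence. Since the bracket in \eqref{defect} vanishes identically, $z^{\nu-\nu_n}\to1$, and so $\nu_n=\nu$. By induction, all orders are equal.

The transform $z^{\nu-1}/(z^\nu+\lambda_1)$ of the non-negative function $p_1$ is positive and non-increasing. It cannot therefore tend to zero as $z\to0$, and this forces $\nu\le1$. Finally, $1=M(1)=1-\prod_j\lambda_j/(1+\lambda_j)$, so that $\sum_j1/\lambda_j=\infty$.
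\end{proof}

\begin{rem}
The failure of \eqref{system} to conserve mass cannot in general be attributed to explosion or killing. Let the orders lie in $(0,1]$, and suppose that the first order different from $\nu_1$ is smaller than $\nu_1$. Then \eqref{defect} is positive for large $z$, and so $\sum_kp_k(t)>1$ for some $t$. With variable orders, a probability distribution is provided instead by the process $\mathcal N(t)$, when it does not explode, and Theorem \ref{main} applies to it through \eqref{three}. That the two models differ was already observed, for equal rates, in \cite{GOP}.
\end{rem}

The positivity of the solution can be strengthened to a monotone likelihood ratio property, under a condition that does not involve the rates.

\begin{thm}\label{mlr}
Let the orders lie in $(0,1]$, with $\nu_1<1$, and let $k\ge1$. For any positive rates, the ratio $p_{k+1}(t)/p_k(t)$ is non-decreasing on $(0,\infty)$ if and only if $\nu_1+\nu_{k+1}\le1$.
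\end{thm}

\begin{proof}
Put $a=1-\nu_1>0$, $\alpha=\nu_{k+1}$, $\lambda=\lambda_{k+1}$ and $G(z)=z^{-a}F_{k+1}(z)$. It suffices to study $R=g_{a,k+1}/g_{a,k}$. Both functions are positive, by Theorem \ref{main}, and $R(t)\to1$ as $t\to\infty$, by Theorem \ref{exact}(ii). The transform of $g_{a,k}$ is $(1+z^\alpha/\lambda)G(z)$, so that of $g_{a,k}-g_{a,k+1}$ is $z^{\alpha-a}F_{k+1}(z)/\lambda$.

If $\alpha>a$, the last transform is positive and tends to zero as $z\to0$. It is therefore not the transform of a non-negative function. Thus $R(t)>1$ for some $t$, and $R$ is not non-decreasing.

Now let $\alpha\le a$, so that $\alpha<1$. Then $g_{a,k}-g_{a,k+1}=g_{a-\alpha,k+1}/\lambda>0$, and $0<R<1$. Fix $c\in(0,1)$ and define $r>0$ by $r^\alpha=\lambda(1-c)/c$. The function $d=c\,g_{a,k}-g_{a,k+1}$ has the transform $(c/\lambda)(z^\alpha-r^\alpha)G(z)$. Consequently,
\[
h(t)=\int_0^t\e^{-r\tau}d(\tau)\,\dd\tau
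\]
has the transform $(c/\lambda)H(z+r)$, where
\[
H(z)=\frac{z^\alpha-r^\alpha}{z-r}\,G(z).
\]
By \eqref{mu} and the second case of Lemma \ref{thorin}, there is a finite positive measure $\mu'$ on $[0,\infty)$ such that
\[
\frac{H(z+r)}{H(r)}=\exp\Bigl\{-\int\log\Bigl(1+\frac z{r+u}\Bigr)\mu'(\dd u)\Bigr\}.
\]
This is the transform of the infinitely divisible law on $(0,\infty)$ with L\'evy density $x^{-1}\int \e^{-(r+u)x}\mu'(\dd u)$. As the integral decreases in $x$, the law is self-decomposable. By the theorem of Yamazato \cite{Y}, every self-decomposable law is unimodal.

The continuously differentiable function $h$ is thus a positive multiple of a unimodal density. Hence there is a point $t_c$ such that $d\ge0$ on $(0,t_c)$ and $d\le0$ on $(t_c,\infty)$. In other words, $R\le c$ before $t_c$ and $R\ge c$ after it. If we had $R(t_1)>R(t_2)$ for some $t_1<t_2$, a value $c$ strictly between these two numbers would give $t_2\le t_c\le t_1$, which is impossible.
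\end{proof}

\begin{rem}
For a common order $\nu<1$, the condition becomes $\nu\le1/2$. Its sufficiency in that case also follows, by subordination, from the total positivity of stable densities established by Simon \cite{S11,S16}. That argument needs a single time change and does not apply to variable orders. Theorem \ref{mlr} allows some orders to exceed $1/2$, for instance $\nu_1=0.1$ and $\nu_k=0.9$ for $k\ge2$. The idea of reading sign changes from the boundary argument of a Laplace transform is related to the work of Kwa\'snicki \cite{Kw} on bell-shaped functions.
\end{rem}

\section{The fractional Yule--Furry process}

We now specialize to $\lambda_k=\lambda k$ and a common order $\nu\in(0,1)$. Orsingher and Polito \cite{OP10} obtained for this case the distribution
\begin{equation}\label{yule}
p_k(t)=\sum_{j=1}^k\binom{k-1}{j-1}(-1)^{j-1}E_{\nu,1}(-\lambda jt^\nu).
\end{equation}
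With $b=s^\nu/\lambda$, the equations \eqref{sv} become
\begin{equation}\label{svyule}
st=1-\nu+\nu\sum_{j=1}^k\frac b{b+j},\qquad
v=1-\nu+\nu\sum_{j=1}^k\frac b{b+j}\Bigl(1-\nu+\frac{\nu b}{b+j}\Bigr),
\end{equation}
and we have $(1-\nu)st\le v\le st$. We write $\mathrm B$ for the beta function.

\begin{thm}
For all $k\ge1$ and $t>0$, the probabilities \eqref{yule} satisfy
\begin{equation}\label{yulebounds}
1\le\frac{p_k(t)}{b\,\e^{st}\gamma(v)\,\mathrm B(k,1+b)}\le1+\frac7{8v}.
\end{equation}
As $k\to\infty$ with $t$ fixed, this ratio is $1+O((\log k)^{-1/(1-\nu)})$, and
\begin{equation}\label{yulelog}
\log p_k(t)\sim-(1-\nu)\Bigl(\frac\nu t\Bigr)^{\nu/(1-\nu)}\Bigl(\frac{\log k}{\lambda}\Bigr)^{1/(1-\nu)} .
\end{equation}
\end{thm}

\begin{proof}
Here $F_k(s)=\prod_{j\le k}(1+b/j)^{-1}=k\,\mathrm B(k,1+b)$, so \eqref{yulebounds} is \eqref{bounds} with $a=1-\nu$.

Let $k\to\infty$. By Theorem \ref{exact}(iii), $s$ and $b$ tend to infinity. Comparison with an integral gives
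\begin{equation}\label{sumint}
b\log(1+k/b)-1\le\sum_{j=1}^k\frac b{b+j}\le b\log(1+k/b).
\end{equation}
Dividing the first equation of \eqref{svyule} by $s^\nu$, we get
\[
s^{1-\nu}t=\frac\nu\lambda\log(1+k/b)+o(1).
\]
Hence $s^{1-\nu}=O(\log k)$, so that $\log b=O(\log\log k)$ and $\log(1+k/b)\sim\log k$. Therefore
\begin{equation}\label{syule}
s\sim\Bigl(\frac{\nu\log k}{\lambda t}\Bigr)^{1/(1-\nu)},\qquad b\log k\sim\frac{st}\nu .
\end{equation}
The estimate of the ratio follows from $v\ge(1-\nu)st$.

Next, $\sum_{j\le k}\log(1+b/j)$ lies between the sum in \eqref{sumint} and $b(1+\log k)$. Thus $\log F_k(s)\sim-b\log k\sim-st/\nu$. The quantities $\log k$, $\log b$ and $\log\gamma(v)$ are all $o(st)$. By \eqref{yulebounds}, $\log p_k(t)\sim-(1-\nu)st/\nu$, and \eqref{syule} gives \eqref{yulelog}.
\end{proof}

\begin{rem}
For $\nu=1$, the distribution \eqref{yule} is geometric. For every $\nu<1$, formula \eqref{yulelog} shows that $p_k(t)$ decays faster than any power of $k$, but more slowly than $\exp(-k^\varepsilon)$ for every $\varepsilon>0$. The size of the population thus has moments of all orders and no exponential moment, at any positive time.
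\end{rem}

\end{document}
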